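\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mcF}{\mathcal{F}}
\numberwithin{equation}{section}

\begin{document}

\title[The genus-one recursion by a gauge transformation]{Open $r$-spin theory: the genus-one recursion by a gauge transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buryak, Clader, and Tessler showed that the genus-one part of a distinguished solution of the extended Gelfand--Dickey hierarchy satisfies the open topological recursion relations. We give a short proof of their theorem. Once the Lax operator is conjugated by this solution, all the genus-one flows become values of one linear functional, and the relations follow by applying it to a standard expansion. We also shorten the proof of their dilaton equation.
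\end{abstract}


\maketitle

\section{Introduction}

Witten's $r$-spin conjecture~\cite{Wit93}, now a theorem of Faber--Shadrin--Zvonkine~\cite{FSZ10}, describes the generating series
$$
\mcF^{\frac1r,c}(t^*_*,\eps)=\sum_{g\ge0}\eps^{2g-2}\mcF^{\frac1r,c}_g(t^*_*)
$$
of intersection numbers on the moduli spaces of closed $r$-spin curves: its exponential is a tau-function of the $r$-th Gelfand--Dickey hierarchy. Here $r\ge2$, and the variables $t^\alpha_d$ are indexed by $0\le\alpha\le r-1$ and $d\ge0$.

\medskip

For surfaces with boundary, the role of the tau-function passes to a particular solution $\Phi=\exp\left(\sum_{g\ge0}\eps^{g-1}\phi_g\right)$ of the linear system attached to the hierarchy. It was introduced by Buryak~\cite{Bur16} for $r=2$ and by Bertola--Yang~\cite{BY15} in general. When $r=2$, it encodes the open intersection numbers of Pandharipande--Solomon--Tessler~\cite{PST14} in all genera~\cite{BT17}. For arbitrary~$r$, Buryak, Clader, and Tessler~\cite{BCT2} expressed the open $r$-spin potential of genus zero through~$\phi_0$ and predicted that $\phi_g$ gives the potential of genus $g$.

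\medskip

In~\cite{BCT3}, the same authors tested this prediction against the properties that geometry suggests. The comparison at $r=2$, the dimension constraint, and the string equation come directly from~\cite{BT17,BCT19,BY15}. The two statements that needed new proofs are a dilaton equation and the main theorem~\cite[Theorem~1]{BCT3}, according to which $\phi_1$ satisfies the open topological recursion relations in genus one.

\medskip

These relations have been studied from several other directions. Brauer--Buryak~\cite{BB21} found their general solution and deduced linear PDEs from them. Tessler--Zhao~\cite{TZ26} constructed the open $r$-spin intersection numbers in genus one, proved the relations for them geometrically, and confirmed the prediction in that genus. Basalaev--Litvinov~\cite{BL26} verified the relations for potentials built from Hurwitz--Frobenius manifolds. The only derivation that we know from the definition of~$\Phi$ is the one in~\cite{BCT3}. It expands $\d_x^i\Phi/\Phi$ in $\eps$ to get a four-term formula for the flows of $\phi_1$, breaks the relation into four polynomial identities, and checks these with the help of the genus-zero recursion from~\cite{BCT19}.

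\medskip

Here we prove the theorem, for all $r$ and all indices, without these steps. We conjugate the Lax operator by $\Phi$ \emph{before} expanding in $\eps$. Every derivative of $\phi_1$ is then a value of a single linear functional, and the relation is the image of one expansion under this functional. The argument is given in Section~\ref{subsection:TRR}. Section~\ref{subsection:dilaton}, on which it does not depend, contains a proof of the dilaton equation that needs neither the tau-function nor the closed dilaton equation.

\medskip

The ingredients are known. Conjugation by an eigenfunction is the gauge transformation from the KP to the modified KP hierarchy; see~\cite{OR93}, and~\cite{CT00} for its dispersionless limit. The expansion~\eqref{eq:two-point} is standard in dispersionless KP theory~\cite{TT95}, and formula~\eqref{eq:power} is standard symbol calculus. Versions of both, for the unconjugated operator, are used in~\cite{BCT3}. What we add is the observation that in the new gauge they give the theorem at once. We prove both formulas below. Apart from the basic formalism of the hierarchy~\cite{Dic03}, the proof of the theorem quotes only~\cite{FSZ10}, which is what ties $\mcF^{\frac1r,c}$ to the hierarchy.

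\medskip

\noindent{\bf Convention.} We write $\d_n=\frac{\d}{\d T_n}$ and $x=T_1$. The subscripts $x$ and $z$ denote partial derivatives. For a Laurent series $h$ in $z^{-1}$, its polynomial part is $h_+$ and its coefficient of $z^0$ is $[h]_0$.

\section{The Gelfand--Dickey hierarchy and its wave functions}

Put $D:=\eps\d_x$. We write pseudo-differential operators as $A=\sum_{i\le N}a_iD^i$ with coefficients in $\mbC[\eps,\eps^{-1}][[T_1,T_2,\ldots]]$, and set $A_+:=\sum_{i\ge0}a_iD^i$. In terms of the \emph{symbol} $\widehat A:=\sum a_iz^i$, composition is given by
\begin{equation}\label{eq:product}
\widehat{A\circ B}=\sum_{j\ge0}\frac{\eps^j}{j!}\,\d_z^j\widehat A\;\d_x^j\widehat B.
\end{equation}
Call $A$ \emph{regular} if its coefficients lie in $R:=\mbC[\eps][[T_*]]$. An operator $A=D^r+\cdots$ has a unique $r$-th root $A^{1/r}=D+\cdots$, whose coefficients are found one at a time from~\eqref{eq:product}, dividing only by~$r$. Hence the root of a regular operator is regular, and uniqueness also holds over $R/\eps^2R$.

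\medskip

Let the operator $L=D^r+\sum_{i=0}^{r-2}f_iD^i$ and the series $\Phi\in\mbC[\eps,\eps^{-1}][[T_*]]$ be defined by
\begin{align}
\eps\d_nL&=[(L^{n/r})_+,L]\quad(n\ge1),& L|_{T_{\ge2}=0}&=D^r+rx,\label{eq:GD}\\
\eps\d_n\Phi&=(L^{n/r})_+\Phi\quad(n\ge1),& \Phi|_{T_{\ge2}=0}&=1.\label{eq:Phi}
\end{align}
Our $L$ is $\eps^r$ times the operator of~\cite{BCT3}, and $\Phi$ is the same. Observe that $\d_rL=0$. We put $\phi:=\log\Phi=\sum_g\eps^{g-1}\phi_g$, where $\phi_g\in\mbC[[T_*]]$.

\medskip

The two sets of variables are related by $t^\alpha_d=c_nT_n$, where $n=\alpha+1+rd$ and
\begin{equation}\label{eq:variables}
c_n=(-r)^{e_n}\prod_{i=0}^d(\alpha+1+ri),\qquad
e_n=\begin{cases}\frac{3n}{2(r+1)}-\frac12-d,&\alpha\le r-2,\\[2pt] \frac{(d+1)(r-2)}{2(r+1)},&\alpha=r-1.\end{cases}
\end{equation}
Abbreviate $F:=\mcF^{\frac1r,c}\in\eps^{-2}R$ and $\Omega_{ab}:=\d_a\d_b\mcF^{\frac1r,c}_0$. By~\cite{FSZ10} (see~\cite[Section~4]{BCT19} for this normalization), $e^F$ is a tau-function of the solution $L$. This means that the \emph{wave function} $w:=e^{S/\eps}$, where
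$$
S:=\sum_{n\ge1}T_n\lambda^n+\eps F\left(T_1-\frac{\eps}{\lambda},T_2-\frac{\eps}{2\lambda^2},T_3-\frac{\eps}{3\lambda^3},\ldots\right)-\eps F(T_1,T_2,T_3,\ldots),
$$
satisfies the following identities of Laurent series in $\lambda^{-1}$:
\begin{equation}\label{eq:wave}
\frac{Lw}{w}=\lambda^r,\qquad\frac{(L^{a/r})_+w}{w}=\d_aS,\quad a\ge1.
\end{equation}

\medskip

The next lemma collects known facts~\cite{TT95,BCT19}. We prove them to keep the paper self-contained.

\begin{lemma}\label{lemma:background}
The operator $L$ is regular, and $\eps\phi\in R$. The polynomial $\ell(z):=\widehat L|_{\eps=0}$ satisfies
\begin{equation}\label{eq:two-point}
\ell^{a/r}=(\ell^{a/r})_++\sum_{b\ge1}\frac{\Omega_{ab}}{b}\,\ell^{-b/r},\quad a\ge1.
\end{equation}
\end{lemma}

\begin{proof}
By Taylor's formula, $\d_aS$ lies in $\lambda^a+\lambda^{-1}R[[\lambda^{-1}]]$ and equals $\lambda^a-\sum_{b\ge1}\frac{\Omega_{ab}}{b}\lambda^{-b}$ at $\eps=0$. So $D^iw/w=(D+S_x)^i1$ is a series $\lambda^i+\cdots$ with coefficients in $R$, which at $\eps=0$ equals $q^i$, where $q:=S_x|_{\eps=0}$. Comparing the coefficients of $\lambda^{r-2},\ldots,\lambda^0$ in $Lw/w=\lambda^r$ shows successively that $f_{r-2},\ldots,f_0\in R$. We may therefore set $\eps=0$ in~\eqref{eq:wave}:
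$$
\ell(q)=\lambda^r,\qquad(\ell^{a/r})_+(q)=\lambda^a-\sum_{b\ge1}\frac{\Omega_{ab}}{b}\lambda^{-b}.
$$
By the first equation, the series $z=q(\lambda)$ has inverse $\lambda=\ell^{1/r}(z)$. This substitution turns the second equation into~\eqref{eq:two-point}.

Finally, $u:=\eps\phi$ vanishes at $T_{\ge2}=0$, and by~\eqref{eq:Phi} each $\d_nu$ is an $R$-linear combination of the series $(D+u_x)^i1$. Induction on the total degree in $T_2,T_3,\ldots$ gives $u\in R$.
\end{proof}

\section{Proofs of the expected equations}

\subsection{The open dilaton equation}\label{subsection:dilaton}

As in~\cite{BCT3}, we compare initial conditions, but we do so for $L$ and $\Phi$ together.

\begin{prop}[{\cite[Proposition~3.1]{BCT3}}]
The series $\phi$ satisfies
$$
\frac{\d\phi}{\d t^0_1}=\sum_{\alpha,d}t^\alpha_d\frac{\d\phi}{\d t^\alpha_d}+\eps\frac{\d\phi}{\d\eps}+\frac12.
$$
\end{prop}

\begin{proof}
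Since $c_{r+1}=r+1$, the claim is that $O\Phi=\frac12\Phi$, where $O:=\frac{1}{r+1}\d_{r+1}-\eps\frac{\d}{\d\eps}-\sum_nT_n\d_n$. Let $O$ act on operators through their coefficients $a_i$. It is a derivation commuting with every~$\eps\d_n$, and in particular with $D$. Hence, if $\delta^2=0$, the pair $\left(L+\delta\,OL,\ \Phi+\delta\,(O-\frac12)\Phi\right)$ solves the differential equations in~\eqref{eq:GD} and~\eqref{eq:Phi}. A solution is determined by its restriction to $T_{\ge2}=0$, so it is enough to see that $OL$ and $(O-\frac12)\Phi$ vanish there. At $T_{\ge2}=0$ we have $L^{1/r}=D+xD^{1-r}-\frac{r-1}{2}\eps D^{-r}+\cdots$, whence
$$
B:=\frac{(L^{(r+1)/r})_+}{r+1}=\frac{D^{r+1}}{r+1}+xD+\frac\eps2,\qquad OL=\frac{[B,D^r+rx]}{\eps}-rx=0,\qquad O\Phi=\frac{B1}{\eps}=\frac12.\qedhere
$$
\end{proof}

\subsection{The recursion relations in genus one}\label{subsection:TRR}

\begin{theorem}[{\cite[Theorem~1]{BCT3}}]\label{theorem:TRR}
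For all $0\le\alpha\le r-1$ and $p\ge0$,
$$
\frac{\d\phi_1}{\d t^\alpha_{p+1}}=\sum_{\mu+\nu=r-2}\frac{\d^2\mcF^{\frac1r,c}_0}{\d t^\alpha_p\d t^\mu_0}\frac{\d\phi_1}{\d t^\nu_0}+\frac{\d\phi_0}{\d t^\alpha_p}\frac{\d\phi_1}{\d t^{r-1}_0}+\frac12\frac{\d^2\phi_0}{\d t^\alpha_p\d t^{r-1}_0}.
$$
\end{theorem}

We first recall from~\cite{BCT3} what this says for $r=2$. In that case, $\mcF^{\frac12,c}_0$ is the genus-zero Witten--Kontsevich potential $\mcF^c_0$ in the variables $t_d=t^0_d$. By~\cite{BT17}, setting $t^1_d=\delta_{d,0}s$ turns~$\phi_g$ into the generating series $\mcF^o_g$ of open intersection numbers. Taking $\alpha=0$ gives the following.

\begin{cor}
For all $p\ge0$,
$$
\frac{\d\mcF^o_1}{\d t_{p+1}}=\frac{\d^2\mcF^c_0}{\d t_p\d t_0}\frac{\d\mcF^o_1}{\d t_0}+\frac{\d\mcF^o_0}{\d t_p}\frac{\d\mcF^o_1}{\d s}+\frac12\frac{\d^2\mcF^o_0}{\d t_p\d s}.
$$
\end{cor}

\begin{proof}[Proof of Theorem~\ref{theorem:TRR}]
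Let $a:=\alpha+1+rp$ and $\rho:=(-r)^{\frac{r-2}{2(r+1)}}$. By~\eqref{eq:variables}, we have $c_{a+r}=\rho(a+r)c_a$, $c_r=\rho r$, and $c_bc_{r-b}=\rho b(r-b)$ for $0<b<r$. After multiplication by $r\rho c_a$, the relation reads
\begin{equation}\label{eq:TRR}
\frac{r}{a+r}\d_{a+r}\phi_1=\d_a\phi_0\,\d_r\phi_1+\frac12\d_a\d_r\phi_0+\sum_{b=1}^{r-1}\frac{\Omega_{ab}}{b}\cdot\frac{r}{r-b}\d_{r-b}\phi_1.
\end{equation}

\medskip

Consider the operator $K:=\Phi^{-1}\circ L\circ\Phi$. It is obtained from $L$ by replacing $D$ with $D+\eps\phi_x$, so by Lemma~\ref{lemma:background} it is a regular monic differential operator of order $r$. Write
$$
\widehat K=k+\eps m+O(\eps^2),\qquad\text{where}\quad k(z)=\ell(z+v),\quad v:=\d_x\phi_0.
$$
Since $K$ is monic, $m$ and $k_x$ are polynomials in $z$ of degree less than $r$. Conjugation by $\Phi$ preserves leading terms and takes differential operators to differential operators, so it commutes with taking roots and with $(\cdot)_+$. Thus~\eqref{eq:Phi} becomes
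\begin{equation}\label{eq:constant term}
\eps\d_n\phi=(K^{n/r})_+1=\big[\widehat{K^{n/r}}\big]_0.
\end{equation}

For every positive multiple $\beta$ of $\frac1r$, we have
\begin{equation}\label{eq:power}
\widehat{K^\beta}\equiv k^\beta+\eps\left(\beta k^{\beta-1}m+\tbinom{\beta}{2}k^{\beta-2}k_xk_z\right)\pmod{\eps^2}.
\end{equation}
Indeed, by~\eqref{eq:product} and the identity $\binom\beta2+\binom\gamma2+\beta\gamma=\binom{\beta+\gamma}2$, the right-hand sides for $\beta$ and $\gamma$ compose modulo $\eps^2$ to the one for $\beta+\gamma$. The one for $\beta=1$ is $\widehat K$, so the one for $\beta=\frac1r$ is its unique root, and~\eqref{eq:power} follows.

Define a $\mbC[[T_*]]$-linear functional on Laurent series in $z^{-1}$ by
$$
\Lambda(h):=\left[mh+\tfrac12k_xh_z\right]_0.
$$
By~\eqref{eq:power}, the coefficients of $\eps^0$ and $\eps^1$ in~\eqref{eq:constant term} give
\begin{equation}\label{eq:flows}
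\d_n\phi_0=[k^{n/r}]_0,\qquad\frac rn\,\d_n\phi_1=\Lambda\big(k^{(n-r)/r}\big),\qquad n\ge1.
\end{equation}

\medskip

Now replace $z$ by $z+v$ in~\eqref{eq:two-point}:
\begin{equation}\label{eq:shifted}
k^{a/r}=P+\sum_{b=1}^{r-1}\frac{\Omega_{ab}}{b}\,k^{-b/r}+O(z^{-r}),\qquad P(z):=(\ell^{a/r})_+(z+v).
\end{equation}
We claim that applying $\Lambda$ to~\eqref{eq:shifted} gives~\eqref{eq:TRR}. The remainder $O(z^{-r})$ contributes nothing, because $m$ and $k_x$ have degree less than $r$. By~\eqref{eq:flows}, the left-hand side and the sum over $b$ go to the left-hand side and the sum over $b$ in~\eqref{eq:TRR}. What is left is
$$
\Lambda(P)=P(0)\,m(0)+\tfrac12P_z(0)\,k_x(0).
$$
From~\eqref{eq:flows} we read off $P(0)=\d_a\phi_0$, $m(0)=\d_r\phi_1$, and $k(0)=\d_r\phi_0$, so that $k_x(0)=\d_rv$. Since $\ell$ does not depend on $T_r$, the chain rule gives $P_z(0)\,\d_rv=\d_r\big(P(0)\big)=\d_a\d_r\phi_0$. Therefore $\Lambda(P)=\d_a\phi_0\,\d_r\phi_1+\frac12\d_a\d_r\phi_0$, as required.
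\end{proof}

\begin{thebibliography}{99}

\bibitem{BL26} A.~Basalaev and D.~Litvinov. Open higher genera of rational Hurwitz--Frobenius manifold I: construction. arXiv:2612.28255.

\bibitem{BY15} M.~Bertola and D.~Yang. The partition function of the extended $r$-reduced Kadomtsev--Petviashvili hierarchy. \emph{J. Phys. A}, 48, 2015. arXiv:1411.5717.

\bibitem{BB21} O.~Brauer and A.~Buryak. Open topological recursion relations in genus $1$ and integrable systems. \emph{J. High Energy Phys.}, 2021. arXiv:2008.06922.

\bibitem{Bur16} A.~Buryak. Open intersection numbers and the wave function of the KdV hierarchy. \emph{Mosc. Math. J.}, 16, 2016. arXiv:1409.7957.

\bibitem{BCT19} A.~Buryak, E.~Clader, and R.~J. Tessler. Closed extended $r$-spin theory and the Gelfand--Dickey wave function. \emph{J. Geom. Phys.}, 137:132--153, 2019.

\bibitem{BCT2} A.~Buryak, E.~Clader, and R.~J. Tessler. Open $r$-spin theory II: the analogue of Witten's conjecture for $r$-spin disks. \emph{J. Differential Geom.}, 128, 2024.

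\bibitem{BCT3} A.~Buryak, E.~Clader, and R.~J. Tessler. Open $r$-spin theory III: a prediction for higher genus. \emph{J. Geom. Phys.}, 192, 2023. arXiv:2211.16302.

\bibitem{BT17} A.~Buryak and R.~J. Tessler. Matrix models and a proof of the open analog of Witten's conjecture. \emph{Comm. Math. Phys.}, 353, 2017.

\bibitem{CT00} J.-H. Chang and M.-H. Tu. On the Miura map between the dispersionless KP and dispersionless modified KP hierarchies. \emph{J. Math. Phys.}, 41, 2000. arXiv:solv-int/9912016.

\bibitem{Dic03} L.~A. Dickey. \emph{Soliton equations and Hamiltonian systems}. World Scientific, second edition, 2003.

\bibitem{FSZ10} C.~Faber, S.~Shadrin, and D.~Zvonkine. Tautological relations and the $r$-spin Witten conjecture. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 43, 2010.

\bibitem{OR93} W.~Oevel and C.~Rogers. Gauge transformations and reciprocal links in $2+1$ dimensions. \emph{Rev. Math. Phys.}, 5, 1993.

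\bibitem{PST14} R.~Pandharipande, J.~P. Solomon, and R.~J. Tessler. Intersection theory on moduli of disks, open KdV and Virasoro. \emph{Geom. Topol.}, 28, 2024.

\bibitem{TT95} K.~Takasaki and T.~Takebe. Integrable hierarchies and dispersionless limit. \emph{Rev. Math. Phys.}, 7, 1995. arXiv:hep-th/9405096.

\bibitem{TZ26} R.~J. Tessler and Y.~Zhao. Genus-one open $r$-spin theory and the Gelfand--Dikii wave function. arXiv:2601.04114.

\bibitem{Wit93} E.~Witten. Algebraic geometry associated with matrix models of two-dimensional gravity. In \emph{Topological methods in modern mathematics}. Publish or Perish, 1993.

\end{thebibliography}

\end{document}
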